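\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Av}{Av}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Peripheral Spectrum of Real Contractions]{The Peripheral Spectrum of Contractions on Real Banach Spaces and Banach Lattices}
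\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one geometric constant of a real Banach space, the factorisation constant of the Euclidean plane, is the exact norm threshold for the existence of semigroups whose generator has bounded, non-trivial spectrum on the imaginary axis. We determine all possible peripheral spectra of contractions on spaces where this constant exceeds $1$. These spaces include every Banach lattice which is $p$-convex for some $p>2$, or $q$-concave for some $q<2$, with constant one. For $p\ge5$ or $q\le5/4$ we prove a Perron--Frobenius dichotomy without positivity: the peripheral spectrum of each contraction is the whole unit circle or a finite set of roots of unity.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The long-time behaviour of a bounded $C_0$-semigroup $(e^{tA})_{t\ge0}$ depends on the set $\sigma(A)\cap i\bbR$, and that of the powers of a contraction $T$ on the \emph{peripheral spectrum} $\sigma(T)\cap\bbT$. Positivity is the classical way to control these sets. Gl\"uck \cite{Glueck} showed that contractivity can serve the same purpose. On a real $L^p$-space with $1<p<\infty$ and $p\ne2$, each eventually norm continuous contraction semigroup converges strongly, and a contraction with finite peripheral spectrum has only roots of unity there. He asked whether the method applies to any space other than $L^p$, whether it covers asymptotically contractive semigroups on $L^1$, and what remains true if the peripheral spectrum is not known to be finite \cite[Remarks~4.8 and the end of Section~4]{Glueck}.

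We answer these questions by a method which works on every real Banach space. Let us state three results, all of which are proved in a more general or more precise form below. A real Banach lattice is called \emph{one-$p$-convex} if
\[
\big\|(|x|^p+|y|^p)^{1/p}\big\|^p\le\|x\|^p+\|y\|^p\quad\text{for all }x,y,
\]
and \emph{one-$p$-concave} if the reverse inequality holds.

\begin{theorem}\label{intro_lattice}
Let $E$ be a real Banach lattice which is one-$p$-convex for some $p>2$ or one-$q$-concave for some $q<2$. Let $(e^{tA})_{t\ge0}$ be a contractive $C_0$-semigroup on $E$ such that $\sigma(A)\cap i\bbR$ is bounded. Then $\sigma(A)\cap i\bbR\subset\{0\}$. If $E$ is reflexive, then $e^{tA}$ converges strongly as $t\to\infty$.
\end{theorem}

This follows from Theorem~\ref{thm_lattice} and Corollary~\ref{cor_semigroup}. The relevant geometric quantity is the least constant $\kappa(X)\ge1$ with which the identity of the Euclidean plane factors through $X$; see Definition~\ref{def_kappa}.

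\begin{theorem}\label{intro_general}
\textup{(a)} For each real Banach space $X$, the number $\kappa(X)$ is the infimum of $\limsup_{t\to\infty}\|e^{tA}\|$, taken over all $C_0$-semigroups on $X$ for which $\sigma(A)\cap i\bbR$ is bounded and not contained in $\{0\}$.

\textup{(b)} A compact set $K\subset\bbT$ is the peripheral spectrum of a contraction on some real Banach space $X$ with $\kappa(X)>1$ if and only if $K$ is invariant under conjugation and there is an $N$ with the following property: for each $\lambda\in K$ we have $\lambda^k\in K$ for some odd integer $3\le k\le N$.
\end{theorem}

For (a) see Corollary~\ref{cor_semigroup} and Example~\ref{ex_threshold}, and for (b) see Subsection~\ref{subsec_operators}. By (b), even a Cantor set can occur. Our third result, proved in Section~\ref{sec_lattices}, rules this out on a large class of lattices.

\begin{theorem}\label{intro_dichotomy}
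Let $T$ be a contraction on a real Banach lattice which is one-$p$-convex for some $p\ge5$ or one-$q$-concave for some $q\le5/4$. Then $\sigma(T)\cap\bbT$ is either equal to $\bbT$ or a finite set of roots of unity.
\end{theorem}

For positive operators this dichotomy is a consequence of cyclicity, which is classical under growth conditions \cite{Lotz} and was recently proved in general by Dobrick \cite{Dobrick}. Here, $T$ need not be positive, regular or compact. We do not know whether the theorem holds for $2<p<5$.

The link between non-periodic rotations and contractively complemented Euclidean planes is due to Lyubich \cite{Lyubich}, following work of Krasnosel'ski{\u\i}. It underlies both \cite{Glueck} and the results of Dobrick and Gl\"uck \cite{DobrickGlueck} on quasi-compact semigroups. Our Lemma~\ref{lem_key} is a quantitative form of Lyubich's argument, in which averages against a kernel of Fej\'er replace the mean ergodic projection. This removes the need for reflexivity and for ultra powers. One-$p$-convexity with $p>2$ was used by Randrianantoanina to study contractive projections on sequence spaces; see \cite[Section~7]{Beata}. \smallskip

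The article is organised as follows. In Section~\ref{sec_general} we estimate $\kappa$ for Banach lattices and prove a resolvent inequality, first for semigroups and then for single operators. It yields Theorems~\ref{intro_lattice} and~\ref{intro_general} as well as a sharp law of zero--two type. In Section~\ref{sec_lattices} we transfer the spectral problem on a lattice to a problem about measures on the circle, which we solve by Fourier analysis. \smallskip

We close the introduction with some notation. All Banach spaces are real, and spectra refer to the complexification $X_\bbC$, which we norm by $\|z\|:=\max_{\mu\in\bbT}\|\re(\mu z)\|$. Then operators and functionals keep their norms under complex extension. We set $\|R(\lambda,A)\|:=\infty$ for $\lambda\in\sigma(A)$. The Euclidean plane is identified with $\bbC$; every $\bbR$-linear map $u:\bbC\to X$ has the form $u\zeta=\re(\zeta z)$ for some $z\in X_\bbC$ with $\|z\|=\|u\|$. The \emph{order} of $\lambda\in\bbT$ is its order in the group $\bbT$, possibly $\infty$. References to \cite{Glueck} use the numbering of the arXiv version.

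We regard elements of $C(\bbT)$ as real $2\pi$-periodic functions. Let $E$ be a Banach lattice, $z\in E_\bbC$ and $\psi\in C(\bbT)$. We write $\psi[z]\in E$ for the vector obtained by applying the positively homogeneous function $re^{i\theta}\mapsto r\psi(\theta)$ to $(\re z,\im z)$; see \cite[Theorem~1.d.1]{LT}. The map $\psi\mapsto\psi[z]$ is a lattice homomorphism of norm at most $2\|z\|$, it respects expressions such as $(|\psi_1|^p+|\psi_2|^p)^{1/p}$, and
\[
\cos[z]=\re z,\qquad \sin[z]=\im z,\qquad \psi[e^{it}z]=\psi(\cdot+t)[z].
\]
Finally, one-$p$-convexity passes to smaller exponents, one-$q$-concavity passes to larger ones, and for $\frac1p+\frac1q=1$ each of the two properties of $E$ implies the other one for $E'$ \cite[Propositions~1.d.4 and~1.d.5]{LT}.

\section{The spectrum on uniformly projectively non-Hilbert spaces}\label{sec_general}

\subsection{Uniformly projectively non-Hilbert spaces}

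In \cite{Glueck} a space is called \emph{projectively non-Hilbert} if no Euclidean plane in it is the range of a contractive projection. We need a uniform version of this notion.

\begin{definition}\label{def_kappa}
For a Banach space $X$ let $\kappa(X)$ be the infimum of $\|u\|\,\|v\|$ over all bounded $\bbR$-linear maps $u:\bbC\to X$ and $v:X\to\bbC$ with $vu=\id$. We call $X$ \emph{uniformly projectively non-Hilbert} if $\kappa(X)>1$.
\end{definition}

Lower bounds for $\kappa$ come from the following observation. We say that a continuous function $h$ on $\bbT$ with values in a Banach space \emph{has no first harmonic} if its integrals against $\re\zeta$ and $\im\zeta$ vanish.

\begin{lemma}\label{lem_test}
Let $vu=\id$ as above and let $a>0$. If $y:\bbT\to X$ is continuous and $y-au$ has no first harmonic, then $\|v\|\max_\zeta\|y(\zeta)\|\ge a$.
\begin{proof}
The mean of $\re(\bar\zeta\,vy(\zeta))$ over $\bbT$ equals the mean of $a\re(\bar\zeta\,vu\zeta)$, which is $a$.
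\end{proof}
\end{lemma}

\begin{theorem}\label{thm_lattice}
For each $2<p<\infty$ there is a constant $\kappa_p>1$ such that $\kappa(E)\ge\kappa_p$ for every Banach lattice $E$ which is one-$p$-convex or one-$\frac p{p-1}$-concave.
\begin{proof}
Taking adjoints shows that $\kappa(E)\ge\kappa(E')$, so it suffices to treat the convex case. For $0\le s\le1$ set
\[
\Psi_s:=\big((1-s)|\cos|^p+s|\sin|^p\big)^{1/p},\qquad a(s):=\frac1\pi\int_0^{2\pi}\Psi_s|\cos|\,d\theta .
\]
Then $a(0)=1$. Since $\Psi_s$ is concave in $s$, monotone convergence gives
\[
a'(0+)=\frac1{p\pi}\int_0^{2\pi}\big(|\sin|^p|\cos|^{2-p}-\cos^2\big)\,d\theta .
\]
This lies in $(0,\infty]$, because the inequality $\sin^2\le\frac2p|\sin|^p|\cos|^{2-p}+(1-\frac2p)\cos^2$ holds and is strict almost everywhere. Fix $s$ with $a(s)>1$. By approximation there is an even function $\psi\in C(\bbT)$ with $|\psi|\le\Psi_s$ and $\kappa_p:=\frac1\pi\int_0^{2\pi}\psi\cos\,d\theta>1$.

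Now let $vu=\id$, where $u\zeta=\re(\zeta z)$ and $\|z\|=1$. Put $y(\zeta):=\psi[\zeta z]$. The vectors $\re(\zeta z)$ and $\im(\zeta z)$ have norm at most $1$, so one-$p$-convexity yields $\|y(\zeta)\|\le1$. The function $\psi-\kappa_p\cos$ has no first harmonic, hence neither has $y-\kappa_pu$. By Lemma~\ref{lem_test}, $\|v\|\ge\kappa_p$.
\end{proof}
\end{theorem}

\begin{example}
(a) The theorem applies to $L^p$ for $p\in[1,\infty]\setminus\{2\}$, to AM-spaces, and to mixed norm spaces $L^r(L^s)$ with $r$ and $s$ strictly on the same side of $2$.

(b) An Orlicz space $L^\Phi$ with the Luxemburg norm is one-$p$-convex if $\Phi(t^{1/p})$ is convex, and one-$q$-concave if $\Phi(t^{1/q})$ is concave. In the same way, the theorem covers variable exponent spaces with $\inf p(\cdot)>2$ or $\sup p(\cdot)<2$. It also covers the Lorentz spaces $\Lambda^p(w)$ with $p>2$ and decreasing weight $w$.

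(c) Every $p$-convex or $q$-concave lattice has an equivalent lattice norm with constant one \cite[Proposition~1.d.8]{LT}. Moreover, the assumptions of the theorem pass to ultra powers. Thus each super-reflexive lattice which satisfies them has reflexive, projectively non-Hilbert ultra powers, as requested in \cite[Remarks~4.8(b)]{Glueck}.
\end{example}

\subsection{$C_0$-semigroups}

The next theorem says that a large resolvent at one frequency forces a large resolvent at one of its first few odd harmonics.

\begin{theorem}\label{thm_semigroup}
Let $m\ge3$ be an integer and let $(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on $X$ with $\limsup_{t\to\infty}\|e^{tA}\|<\kappa(X)\cos\frac\pi{2m}$. Then there is a $C>0$ such that
\[
\|R(i\beta,A)\|\le C\max\big\{1,\ \|R(ik\beta,A)\|:\ k=3,5,\dots,2m-3\big\}\quad\text{for all }\beta\in\bbR.
\]
\end{theorem}

We discuss its consequences before giving the proof.

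\begin{corollary}\label{cor_semigroup}
Suppose that $\limsup_{t\to\infty}\|e^{tA}\|<\kappa(X)$ and that $\sigma(A)\cap i\bbR$ is bounded. Then $\sigma(A)\cap i\bbR\subset\{0\}$. If $X$ is reflexive, then $e^{tA}$ converges strongly as $t\to\infty$.
\begin{proof}
Apply the theorem for large $m$ to a point $i\beta\in\sigma(A)$ with maximal $|\beta|$. It gives $ik\beta\in\sigma(A)$ for some $k\ge3$, so $\beta=0$. A bounded semigroup on a reflexive space with $\sigma(A)\cap i\bbR\subset\{0\}$ converges strongly by \cite[Corollary~2.6]{ArendtBatty}.
\end{proof}
\end{corollary}

The set $\sigma(A)\cap i\bbR$ is bounded whenever a bounded semigroup is eventually norm continuous or norm continuous at infinity \cite[Proposition~4.4]{Glueck}. As $\kappa(L^1)>1$, the corollary gives a positive answer to the question in \cite[Remarks~4.8(a)]{Glueck}. The threshold $\kappa(X)$ is optimal on every space:

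\begin{example}\label{ex_threshold}
Let $vu=\id$. The formula $e^{tA}x:=u(e^{it}vx)+e^{-t}(x-uvx)$ defines a norm continuous semigroup on $X$ with $\sigma(A)\cap i\bbR=\{i,-i\}$ and $\limsup_{t\to\infty}\|e^{tA}\|\le\|u\|\,\|v\|$.
\end{example}

The following lemma covers continuous and discrete time at once. In it, $(T_t)$ is either a $C_0$-semigroup or the sequence of powers of an operator, and $\Av_j$ denotes the mean over all times $0\le t<L_j$.

\begin{lemma}\label{lem_key}
Let $(T_t)$ be bounded, let $M:=\limsup_{t\to\infty}\|T_t\|$ and let $m\ge3$. Suppose that there are integers $L_j\to\infty$, numbers $\beta_j\in\bbR$ and unit vectors $z_j\in X_\bbC$ such that, as $j\to\infty$,
\begin{itemize}
\item[(i)] $\sup_{t\le L_j}\|T_tz_j-e^{i\beta_jt}z_j\|\to0$;
\item[(ii)] $\|\Av_j(e^{ik\beta_jt}T_t)\|\to0$ for $k=3,5,\dots,2m-3$;
\item[(iii)] $\Av_j(e^{ik\beta_jt})\to0$ for $k=2,4,\dots,2m-2$.
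\end{itemize}
Then $\kappa(X)\cos\frac\pi{2m}\le M$.
\begin{proof}
(a) We use Fej\'er's extremal polynomial \cite{Fejer}
\[
F(\theta):=\frac1m\Big|\sum_{l=1}^{2m-1}s_le^{il\theta}\Big|^2=1+2\sum_{k=1}^{2m-2}a_k\cos k\theta,\qquad s_l:=\sin\frac{l\pi}{2m}.
\]
Here $a_1=\cos\frac\pi{2m}$, since $\sum s_l^2=m$ and $s_{l-1}+s_{l+1}=2s_l\cos\frac\pi{2m}$. Split $F=F_e+F_o$ into its even and its odd frequencies. From $F\ge0$ and $F(\cdot+\pi)\ge0$ we get $|F_o|\le F_e$. Define $Q_j(s):=\Av_j(2\cos(\beta_jt-s)T_t)\in\calL(X)$. Using first (ii) and then (iii), we obtain uniformly in $s\in\bbR$ that
\begin{align*}
a_1\|Q_j(s)\|&=\|\Av_j(F_o(\beta_jt-s)T_t)\|+o(1)\\
&\le\Av_j\big(F_e(\beta_jt-s)\|T_t\|\big)+o(1)\le M+o(1).
\end{align*}

(b) After multiplying $z_j$ by a unimodular scalar we have $\|\re z_j\|=1$. Choose a unit functional $x_j'\in X'$ which norms $\re z_j$. Then $\langle z_j,x_j'\rangle=1$, because this number has real part $1$ and modulus at most $1$. Put
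\[
u_j\zeta:=\re(\zeta z_j),\qquad v_jx:=2\Av_j\big(e^{-i\beta_jt}\langle T_tx,x_j'\rangle\big).
\]
We have $\|u_j\|=1$ and $\re(e^{is}v_jx)=\langle Q_j(s)x,x_j'\rangle$. Hence $\|v_j\|\le M/a_1+o(1)$ by (a). By (i),
\[
v_ju_j\zeta=\zeta+\bar\zeta\Av_j(e^{-2i\beta_jt})+o(1)|\zeta| ,
\]
so $v_ju_j\to\id$ by (iii). The maps $u_j$ and $(v_ju_j)^{-1}v_j$ now show that $\kappa(X)\le M/a_1$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_semigroup}]
Let $B:=\sup_t\|e^{tA}\|$ and $d(\beta):=\|R(i\beta,A)\|^{-1}$. Boundary points of the spectrum are approximate eigenvalues, so $d(\beta)$ is the infimum of $\|(i\beta-A)z\|$ over all unit vectors $z$ in the domain. In particular $d$ is even and $1$-Lipschitz. If the theorem fails, there are $\beta_j$ with
\[
\Delta_j:=\min\{1,d(3\beta_j),d(5\beta_j),\dots,d((2m-3)\beta_j)\}>j\,d(\beta_j).
\]
For $L_j:=\lceil\sqrt j/\Delta_j\rceil$ we have $L_j\to\infty$, $L_j\Delta_j\to\infty$ and $L_jd(\beta_j)\to0$. Choose unit vectors $z_j$ with $L_j\|(i\beta_j-A)z_j\|\to0$. Then (i) holds, since $\|e^{tA}z_j-e^{i\beta_jt}z_j\|\le tB\|(i\beta_j-A)z_j\|$. The identity
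\[
\int_0^Le^{ik\beta t}e^{tA}\,dt=R(-ik\beta,A)(1-e^{ik\beta L}e^{LA})
\]
bounds the norms in (ii) by $(1+B)/(L_j\Delta_j)$. Finally, $2|\beta_j|\ge d(3\beta_j)-d(\beta_j)\ge\Delta_j/2$ for $j\ge2$. Thus $L_j|\beta_j|\to\infty$, which gives (iii). Lemma~\ref{lem_key} now contradicts our assumption.
\end{proof}

\subsection{Single operators}\label{subsec_operators}

The discrete version of Theorem~\ref{thm_semigroup} reads as follows.

\begin{theorem}\label{thm_operator}
Let $m\ge3$ and let $T\in\calL(X)$ satisfy $\limsup_{n\to\infty}\|T^n\|<\kappa(X)\cos\frac\pi{2m}$. Then there is a $C>0$ such that
\[
\|R(\lambda,T)\|\le C\max\big\{\|R(\lambda^k,T)\|:\ k=3,5,\dots,2m-3\big\}\quad\text{for all }\lambda\in\bbT.
\]
In particular, if $\lambda\in\sigma(T)\cap\bbT$, then $\lambda^k\in\sigma(T)$ for one of these $k$.
\begin{proof}
The function $d(\lambda):=\|R(\lambda,T)\|^{-1}$ on $\bbT$ is bounded, $1$-Lipschitz and invariant under conjugation. If the assertion fails, there are $\lambda_j=e^{i\beta_j}$ with $\Delta_j:=\min_kd(\lambda_j^k)>j\,d(\lambda_j)$. Choose $L_j$ and $z_j$ as in the preceding proof. Then (i) follows by telescoping, and (ii) follows from
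\[
\sum_{n<L}\lambda^{kn}T^n=(1-\lambda^kT)^{-1}(1-\lambda^{kL}T^L).
\]
For (iii), note that $|\lambda_j^3-\lambda_j|=|1-\lambda_j^2|$ and that $|\lambda_j^{k-1}-\bar\lambda_j|=|1-\lambda_j^k|$. Hence $|1-\lambda_j^k|\ge\Delta_j-d(\lambda_j)\ge\Delta_j/2$ for $k=2,4,\dots,2m-2$ and $j\ge2$. So the means in (iii) are at most $4/(L_j\Delta_j)$ in modulus, and Lemma~\ref{lem_key} gives a contradiction.
\end{proof}
\end{theorem}

This yields a law of zero--two type, with an automatic polynomial rate in the theorem of Katznelson and Tzafriri \cite{KT}.

\begin{corollary}\label{cor_gap}
Let $T\in\calL(X)$ and $M:=\limsup_{n\to\infty}\|T^n\|<\kappa(X)$.
\begin{itemize}
\item[(a)] If $\sigma(T)\cap\bbT\subset\{1\}$, then $\|T^{n+1}-T^n\|=O(n^{-\gamma})$ for some $\gamma>0$.
\item[(b)] Otherwise $\|T^{n+1}-T^n\|\ge\min\{\sqrt2,\ 2\sqrt{1-M^2/\kappa(X)^2}\}$ for all $n$.
\end{itemize}
\begin{proof}
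(a) We may assume that $1\in\sigma(T)$. Fix $m$ as in Theorem~\ref{thm_operator} and put $N:=2m-3$. If $0<|\theta|\le\pi/N$, the theorem bounds the resolvent at $e^{i\theta}$ by $C$ times the resolvent at some $e^{i\theta'}$ with $3|\theta|\le|\theta'|\le\pi$. After $O(\log(\pi/|\theta|))$ such steps we reach the range $\pi/N<|\theta'|\le\pi$, where the resolvent is bounded. Thus $\|R(e^{i\theta},T)\|=O(|\theta|^{-\alpha})$ for some $\alpha\ge1$. For a power-bounded operator with peripheral spectrum $\{1\}$, this implies $\|T^{n+1}-T^n\|=O((\log n/n)^{1/\alpha})$ by \cite[Theorem~2.11 and Section~3]{Seifert}.

(b) Let $\theta\in(0,\pi]$ be maximal with $e^{i\theta}\in\sigma(T)$. Then $\|T^{n+1}-T^n\|\ge2\sin\frac\theta2$, which suffices if $\theta\ge\pi/2$. Otherwise $m:=\lceil\pi/\theta\rceil\ge3$, and $\theta<k\theta<2\pi-\theta$ for $3\le k\le2m-3$. None of these points $e^{ik\theta}$ is in $\sigma(T)$, so the theorem forces $M/\kappa(X)\ge\cos\frac\pi{2m}\ge\cos\frac\theta2$.
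\end{proof}
\end{corollary}

The constants in the last two results are sharp.

\begin{example}
Let $m\ge3$, let $X$ be the plane whose unit ball is a regular $2m$-gon, and let $T$ be the rotation by $\pi/m$. Then $\kappa(X)$ is the Banach--Mazur distance from $X$ to the Euclidean plane, and averaging an inner product over the powers of $T$ shows that $\kappa(X)=1/\cos\frac\pi{2m}$. The point $\lambda=e^{i\pi/m}$ lies in $\sigma(T)$, but $\lambda^3,\dots,\lambda^{2m-3}$ do not. So the strict inequality in Theorem~\ref{thm_operator} is needed. If $m$ is odd, then $T-1$ is $2\sin\frac\pi{2m}$ times an isometry, and equality holds in Corollary~\ref{cor_gap}(b).
\end{example}

Theorem~\ref{thm_operator} proves the necessity in Theorem~\ref{intro_general}(b). We now prove the sufficiency; the empty set is realised by $T=0$.

\begin{theorem}\label{thm_converse}
Let $\emptyset\ne K\subset\bbT$ be compact and invariant under conjugation, and let $N\in\bbN$. Suppose that for each $\lambda\in K$ there is an odd $k\in[3,N]$ with $\lambda^k\in K$. Then $K$ is the spectrum of an invertible isometry on a uniformly projectively non-Hilbert space.
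\begin{proof}
(a) Let $I:=\bbN\times\bbN_0$, and for $j=(j_1,j_2)\in I$ write $j^+:=(j_1,j_2+1)$. Choose a dense family $(\lambda_j)_{j\in I}$ in $K$ and odd integers $k_j\in[3,N]$ with $\lambda_{j^+}=\lambda_j^{k_j}$. Put $\varepsilon:=1/20$ and let $X$ be the real space $c_0(I;\bbC)$ with the equivalent norm
\[
\|x\|:=\sup_{j\in I,\ \mu\in\bbT}\re\big(\mu x_j+\varepsilon\mu^{k_j}x_{j^+}\big).
\]
Note that $\sup_j|x_j|\le2\|x\|$. The operator $Tx:=(\lambda_jx_j)$ is an invertible isometry. Its complexification is diagonal with entries $\lambda_j$ and $\bar\lambda_j$, so $\sigma(T)=K$. It remains to show that $\kappa(X)>1$.

(b) Consider the compact set of all triples $(a,b,k)$, where $a,b:\bbC\to\bbC$ are $\bbR$-linear of norm at most $2$, where $k\in[3,N]$ is odd, and where
\[
f(\mu,\zeta):=\re\big(\mu\,a\zeta+\varepsilon\mu^k\,b\zeta\big)\le1\quad\text{for all }\mu,\zeta\in\bbT.
\]
We can write $f(\mu,\zeta)=\re(\Gamma(\mu)\bar\zeta)$ for a trigonometric polynomial $\Gamma$ with frequencies $\pm1,\pm k$ and $|\Gamma|\le1$. If $f(\cdot,\zeta)$ attains the value $1$ for infinitely many $\zeta$, then $|\Gamma|\equiv1$, so $\Gamma$ is a monomial. As $2\varepsilon<1$, this means that $b=0$ and that $a$ is an isometry.

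Fix $0<\delta<1/10$ such that $\nu\in\bbT$ and $\re\nu\ge1-3\delta$ imply $\re\nu^k\ge1/2$ for all $1\le k\le N$. Call a triple \emph{round} if $\|b\|<\delta$ and $\|a-a_0\|<\delta$ for some isometry $a_0$ of $\bbC$. For any other triple, $f=1$ occurs for only finitely many $\zeta$. By simultaneous approximation there is an $n\ge3$ with $\re\zeta^n>1/2$ at all of them. The non-round triples form a compact set. Hence there is an $\eta\in(0,\delta)$ such that each of them admits an $n\ge3$ with
\begin{equation}\label{eq_contact}
f(\mu,\zeta)\ge1-\eta\quad\Longrightarrow\quad\re\zeta^n>1/2 .
\end{equation}

(c) Let $vu=\id$ with $\|u\|=1$, and let $u_j$ be the coordinates of $u$. Each $j\in I$ gives a triple $(u_j,u_{j^+},k_j)$ and a function $f_j$ as in (b). For $\zeta\in\bbT$ define
\[
h_j(\zeta):=\begin{cases}
(a_0\zeta)^{k_i}&\text{if $j=i^+$ and $i$ is round, with isometry $a_0$,}\\
(\re\zeta^n)\,u_j\zeta&\text{if $j$ is not round, $\|u_j\|\ge1/2$, and $n$ is as in \eqref{eq_contact},}\\
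0&\text{otherwise.}
\end{cases}
\]
In the first case $\|u_j\|<\delta$. So the cases do not overlap, and $h_j=0$ for round $j$. Only finitely many $h_j$ are non-zero, $|h_j|\le2$, and $h:=(h_j)$ has no first harmonic.

Let $\ell:=\re(\mu h_j(\zeta)+\varepsilon\mu^{k_j}h_{j^+}(\zeta))$, so that $|\ell|\le3$. We claim that $\ell\ge\varepsilon/2$ whenever $f_j(\mu,\zeta)\ge1-\eta$. If $j$ is round, then $\re(\mu\,a_0\zeta)\ge1-3\delta$, and therefore $\ell=\varepsilon\re\big((\mu\,a_0\zeta)^{k_j}\big)\ge\varepsilon/2$. If not, then $\re(\mu\,u_j\zeta)\ge1-\eta-2\varepsilon\ge4/5$, and \eqref{eq_contact} gives $\ell\ge2/5-2\varepsilon\ge\varepsilon/2$.

It follows that $\|u\zeta-\frac\eta6h(\zeta)\|\le1-\varepsilon\eta/12$ for all $\zeta\in\bbT$. By Lemma~\ref{lem_test}, $\|v\|\ge(1-\varepsilon\eta/12)^{-1}$, and this bound does not depend on $u$ and $v$.
\end{proof}
\end{theorem}

\begin{example}\label{ex_cantor}
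Identify $\bbT$ with $\bbR/\bbZ$. Theorem~\ref{thm_converse} applies to the middle-third Cantor set. It also applies to the closure of $\{\pm3^n\alpha:n\in\bbN_0\}$ for $\alpha=\sum_{l\ge1}3^{-l^2}$, which is countable and contains the irrational point $\alpha$. So on general projectively non-Hilbert spaces, finiteness cannot be weakened to countability in \cite[Theorem~3.11]{Glueck}.
\end{example}

\section{The peripheral spectrum on Banach lattices}\label{sec_lattices}

\subsection{A dichotomy for contractions}

The following result contains Theorem~\ref{intro_dichotomy}. It shows that the spectra in Example~\ref{ex_cantor} cannot occur on the lattices considered there.

\begin{theorem}\label{thm_dichotomy}
Let $E$ be a Banach lattice which is one-$5$-convex or one-$\frac54$-concave, and let $T\in\calL(E)$ satisfy $\limsup_{n\to\infty}\|T^n\|\le1$. Then $\sigma(T)\cap\bbT$ is either equal to $\bbT$ or a finite set of roots of unity.
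\end{theorem}

Thus a single regular point on the circle implies asymptotic periodicity.

\begin{corollary}
In the situation of Theorem~\ref{thm_dichotomy}, suppose that $\bbT\not\subset\sigma(T)$. Then there are $l\in\bbN$ and $\gamma>0$ with $\|T^{n+l}-T^n\|=O(n^{-\gamma})$. If $E$ is reflexive, then $T^{ln}$ converges strongly as $n\to\infty$.
\begin{proof}
Choose $l$ with $\sigma(T^l)\cap\bbT\subset\{1\}$ and apply Theorem~\ref{thm_lattice} and Corollary~\ref{cor_gap}(a) to $T^l$. For the last assertion, use the mean ergodic decomposition of $E$ with respect to $T^l$.
\end{proof}
\end{corollary}

The proof of the theorem uses both $E$ and $E'$. Convexity on one side makes the peripheral spectrum essentially invariant under $\lambda\mapsto\lambda^3$, so that it is thin unless it fills the circle. Concavity on the other side forbids it to be thin.

\subsection{Transference to the circle}

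We identify a real measure $g$ on $\bbT$ with the functional $\psi\mapsto\int\psi\,dg$, and we write $S(g):=\{k\in\bbZ:\hat g(k)\ne0\}$. Call $(\rho,g)$ a \emph{norming pair} if $\rho$ is a translation invariant lattice seminorm on $C(\bbT)$ and $g$ is a real measure with
\[
|g(\psi)|\le\rho(\psi)\quad\text{for all }\psi\in C(\bbT),\qquad g(\cos)=\rho(\cos)=1.
\]
In this case $|g|(|\psi|)\le\rho(\psi)$ for all $\psi$. Consequently $P:=\cos\cdot g=|\cos|\,|g|$ is a probability measure.

\begin{proposition}\label{prop_transfer}
Let $E$ be a Banach lattice, let $T\in\calL(E)$ satisfy $\limsup_{n\to\infty}\|T^n\|\le1$, and let $1\le s<\infty$. Suppose that the orders of the points $\lambda_j\in\sigma(T)\cap\bbT$ tend to $\infty$. Then there is a norming pair $(\rho,g)$ with the following properties.
\begin{itemize}
\item[(a)] If $E$ is one-$s$-convex or one-$s$-concave, then so is $\rho$.
\item[(b)] For each finite set $S_0\subset S(g)$ there are infinitely many $j$ such that $\lambda_j^k\in\sigma(T)$ for all $k\in S_0$.
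\end{itemize}
\begin{proof}
Choose $L_j\ge j$ so large that, for all $|k|\le j$,
\begin{align}
\Big|\frac1{L_j}\sum_{n<L_j}\lambda_j^{kn}\Big|&\le\frac1j\quad\text{if }\lambda_j^k\ne1,\label{eq_equi}\\
\Big\|\frac1{L_j}\sum_{n<L_j}\lambda_j^{-kn}T^n\Big\|&\le\frac1j\quad\text{if }\lambda_j^k\notin\sigma(T).\label{eq_mean}
\end{align}
Next choose $z_j\in E_\bbC$ with $\|z_j\|=\|\re z_j\|=1$ and $\|T^nz_j-\lambda_j^nz_j\|\le1/j$ for $n\le2L_j$. Let $x_j'\in E'$ be a unit functional which norms $\re z_j$. With sums over $L_j\le n<2L_j$, define
\[
g_j(\psi):=\frac1{L_j}\sum_n\big\langle T^n\psi[\lambda_j^{-n}z_j],x_j'\big\rangle,\qquad
\rho_j(\psi):=\Big(\frac1{L_j}\sum_n\big\|\psi[\lambda_j^{-n}z_j]\big\|^s\Big)^{1/s}.
\]
Let $g$ and $\rho$ be the pointwise limits along a free ultra filter $\mathcal U$. Then $\rho$ is a lattice seminorm with $\rho(\psi)\le2\|\psi\|_\infty$, and (a) holds. We have $|g_j(\psi)|\le\sup_{n\ge L_j}\|T^n\|\,\rho_j(\psi)$, as well as $\rho_j(\cos)\le1$ and $g_j(\cos)\to1$. Hence $|g(\psi)|\le\rho(\psi)$ and $g(\cos)=\rho(\cos)=1$.

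For fixed $k\ne0$ we have $\lambda_j^k\ne1$ for large $j$. By \eqref{eq_equi}, the empirical measures of the points $\lambda_j^{-n}$ therefore converge weakly to the normalised Haar measure. The functions $\mu\mapsto\|\psi[\mu z_j]\|^s$ are uniformly bounded and equicontinuous, so
\[
\rho(\psi)^s=\lim_{\mathcal U}\int_\bbT\|\psi[\mu z_j]\|^s\,d\mu .
\]
Thus $\rho$ is translation invariant.

Finally, extend all maps complex linearly and let $e_k(\theta):=e^{ik\theta}$. Then $e_k[\lambda_j^{-n}z_j]=\lambda_j^{-kn}e_k[z_j]$. By \eqref{eq_mean}, $g_j(e_k)=O(1/j)$ for those $j\ge|k|$ with $\lambda_j^k\notin\sigma(T)$. If $k\in S(g)$, then $g(e_k)\ne0$, and so $\{j:\lambda_j^k\in\sigma(T)\}\in\mathcal U$. This proves (b).
\end{proof}
\end{proposition}

\subsection{Proof of the dichotomy}

We need two lemmas on norming pairs and a counting lemma.

\begin{lemma}\label{lem_third}
If $(\rho,g)$ is a norming pair and $\rho$ is one-$p$-convex for some $4<p<\infty$, then $3\in S(g)$.
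\begin{proof}
For $0<t<\pi/2$ let $\psi_t:=(\frac12|\cos(\cdot+t)|^p+\frac12|\cos(\cdot-t)|^p)^{1/p}$. Then $\rho(\psi_t)\le1$ and $\psi_t\ge\cos t\,|\cos|$. Hence the non-negative function $t^{-2}(\psi_t-\cos t\,|\cos|)$ has $|g|$-integral at most $t^{-2}(1-\cos t)\le1/2$. As $t\to0$, it tends to $\infty$ at the zeros of $\cos$ and to $\frac{p-1}2\tan^2|\cos|$ elsewhere. By Fatou's Lemma, $g$ has no atoms at these zeros and $\int\tan^2dP\le1/(p-1)$. Since $\sin^2=\tan^2/(1+\tan^2)$, Jensen's inequality gives $\int\sin^2dP\le1/p$. Therefore
\[
\int\cos3\theta\,dg(\theta)=\int(1-4\sin^2)\,dP\ge1-\frac4p>0. \qedhere
\]
\end{proof}
\end{lemma}

Call a set $S\subset\bbZ$ \emph{thin} if there are $C>0$ and $0<\delta<1$ such that $S$ contains at most $CL^\delta$ out of any $L$ consecutive integers.

\begin{lemma}\label{lem_thick}
If $(\rho,g)$ is a norming pair and $\rho$ is one-$\frac54$-concave, then $S(g)$ is not thin.
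\begin{proof}
(a) Let $q:=5/4$ and $h\in C(\bbT)$. For small $\varepsilon>0$, one-$q$-concavity yields
\begin{align*}
1=\rho(\cos)^q&\ge\rho\big((1-\varepsilon|h|^q)^{1/q}\cos\big)^q+\varepsilon\rho(h\cos)^q\\
&\ge\Big(\int(1-\varepsilon|h|^q)^{1/q}\,dP\Big)^q+\varepsilon\rho(h\cos)^q .
\end{align*}
Letting $\varepsilon\to0$ we get $\rho(h\cos)\le\|h\|_{L^q(P)}$. As $\rho$ is translation invariant, every translate $g_t$ of $g$ satisfies
\begin{equation}\label{eq_translates}
\int|h\cos|\,d|g_t|\le\|h\|_{L^q(P)}\le\|h\|_{L^2(P)} .
\end{equation}
Averaging over $t$ gives a constant $c>0$ with
\begin{equation}\label{eq_lower}
c\int_0^{2\pi}|h\cos|\,d\theta\le\|h\|_{L^q(P)}\quad\text{for all }h\in C(\bbT).
\end{equation}

(b) Next we show that $g$ is regular away from the zeros of $\cos$. By \eqref{eq_translates} we have $\cos\cdot g_t=r_tP$ with $\|r_t\|_{L^2(P)}\le1$. Since $g(\cos(\cdot+t))\le1$ for all $t$, we have $g(\sin)=0$. Hence $\int r_t\,dP=\cos t$, and
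\[
\|r_t-1\|_{L^2(P)}^2\le2-2\cos t\le t^2 .
\]
Let $0<\eta<1$ and $J_\eta:=\{|\cos|>\eta\}$. On $J_\eta$ the measure $g_t-g$ has total variation at most $|t|/\eta$. So the derivative of $g$ is a finite measure there, and $g$ has a density on $J_\eta$ which is bounded by some $B_\eta$. As $g_t=r_tg$ on $J_\eta$, we obtain
\begin{equation}\label{eq_local}
\int_{J_\eta}|g_t-g|^2\,d\theta\le\frac{B_\eta}\eta\int|r_t-1|^2\,dP\le\frac{B_\eta}\eta\,t^2 .
\end{equation}
The set $J_{1/2}$ and its translate by $\pi/2$ cover the circle. Thus \eqref{eq_local} with $t=\pi/2$ shows that $g\in L^2(\bbT)$.

(c) Assume now that $S(g)$ is thin, with constants $C$ and $\delta$. Let $f\in L^2(\bbT)$ have Fourier support in $S(g)$. We use a standard large sieve estimate. The kernel $\Phi_L:=\sum_{|k|<L}(1-|k|/L)e_k$ is non-negative, and it is at least $L/2$ on $[-1/L,1/L]$. Hence, for every $\theta_0$,
\[
\frac L2\int_{|\theta-\theta_0|\le1/L}|f|^2\le\int|f|^2\Phi_L(\cdot-\theta_0)\le2\pi\sum_{|k-l|<L}|\hat f(k)|\,|\hat f(l)|\le C(2L)^\delta\int|f|^2 .
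\]
Fix $L$ so large that the two arcs with $\theta_0=\pm\pi/2$ together carry at most half of $\int|f|^2$, for all such $f$. Applying this to $f=g_t-g$ and using \eqref{eq_local} with $\eta=\sin(1/L)$, we obtain $\|g_t-g\|_2=O(|t|)$. Thus $\sum_kk^2|\hat g(k)|^2<\infty$.

(d) Thinness and the Cauchy--Schwarz inequality now give
\[
\sum_{2^n\le|k|<2^{n+1}}|\hat g(k)|=O(2^{-n\gamma}),\qquad\gamma:=1-\delta/2\in(1/2,1).
\]
So $g$ is H\"older continuous with exponent $\gamma$. Since $g\cos\ge0$, we have $g(\pi/2)=0$. Choose $0\le h\le1$ which equals $1$ within distance $\varepsilon$ of $\pi/2$ and vanishes beyond distance $2\varepsilon$. The left side of \eqref{eq_lower} is then at least a constant times $\varepsilon^2$, whereas the right side is $O(\varepsilon^{4(2+\gamma)/5})$. As $4(2+\gamma)/5>2$, this is impossible for small $\varepsilon$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem_count}
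Let $K\subsetneq\bbT$ be closed and invariant under $\lambda\mapsto\lambda^3$. Then there are $C>0$ and $0<\delta<1$ with the following property. If $\lambda\in\bbT$ has order larger than $L$, then $\lambda^k\in K$ for at most $CL^\delta$ out of any $L$ consecutive integers $k$.
\begin{proof}
Identify $\bbT$ with $\bbR/\bbZ$. For some power $b$ of $3$, one of the closed $b$-adic arcs of length $1/b$ misses $K$. By invariance, at most $b-1$ of the $b$ children of any $b$-adic arc meet $K$. Put $\delta_0:=\log(b-1)/\log b<1$. It follows that an arc of length $ls\le1$, where $l\in\bbN$, contains at most $C_0l^{\delta_0}$ points of $K$ with mutual distances at least $s$. Here $C_0$ depends only on $b$.

Let $\lambda$ correspond to $\alpha\in\bbR/\bbZ$ and put $l:=\lceil\sqrt L\rceil$. By Dirichlet's Theorem there is an integer $1\le e\le l$ with $s:=\operatorname{dist}(e\alpha,\bbZ)\le1/l$. The assumption on the order gives $s>0$. Any $L$ consecutive integers are covered by at most $e\lceil L/(el)\rceil\le2l$ arithmetic progressions with $l$ terms and difference $e$. Multiplication by $\alpha$ maps each progression to $l$ points with mutual distances at least $s$ in an arc of length $ls$. So at most $2C_0l^{1+\delta_0}$ of the points $k\alpha$ lie in $K$, and we can take $\delta:=(1+\delta_0)/2$.
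\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_dichotomy}]
One of the lattices $E$ and $E'$ is one-$5$-convex, and the other is one-$\frac54$-concave. The operators $T$ and $T'$ have the same spectrum, and their powers have the same norms. So Proposition~\ref{prop_transfer} may be applied on either side. Let $K:=\sigma(T)\cap\bbT$ and suppose that $K\ne\bbT$.

(a) There is an $N$ such that $\lambda^3\in K$ for each $\lambda\in K$ of order larger than $N$. Otherwise we find $\lambda_j\in K$, not necessarily distinct, whose orders tend to $\infty$ and which satisfy $\lambda_j^3\notin K$. On the convex side, Proposition~\ref{prop_transfer} then gives a norming pair with one-$5$-convex $\rho$ and $3\notin S(g)$, contrary to Lemma~\ref{lem_third}. Let $K_1$ be the union of $K$ and the roots of unity of order at most $N$. Then $K_1$ is a proper closed subset of $\bbT$ which is invariant under $\lambda\mapsto\lambda^3$.

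(b) Assume that $K$ is not a finite set of roots of unity. Then it contains a sequence $(\lambda_j)$ whose orders tend to $\infty$. On the concave side, Proposition~\ref{prop_transfer} gives a norming pair with one-$\frac54$-concave $\rho$. Let $I$ be a set of $L$ consecutive integers. By Proposition~\ref{prop_transfer}(b), some $\lambda_j$ of order larger than $L$ satisfies $\lambda_j^k\in K_1$ for all $k\in S(g)\cap I$. Lemma~\ref{lem_count} shows that $S(g)\cap I$ has at most $CL^\delta$ elements, where $C$ and $\delta$ depend only on $K_1$. So $S(g)$ is thin, which contradicts Lemma~\ref{lem_thick}.
\end{proof}

\begin{remarks}
(a) Some distance from the exponent $2$ is necessary in Theorems~\ref{intro_lattice} and~\ref{intro_dichotomy}. On the real space $\ell^2$, every non-empty compact subset of $\bbT$ which is invariant under conjugation is the spectrum of an orthogonal operator.

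(b) Theorem~\ref{intro_lattice} holds for the full ranges $p>2$ and $q<2$, but our proof of the dichotomy does not. Lemma~\ref{lem_third} requires $p>4$, and step (d) of Lemma~\ref{lem_thick} requires $q\le5/4$. For $2<p<5$ and $5/4<q<2$ we obtain only the conclusions of Theorem~\ref{thm_operator} and Corollary~\ref{cor_gap}. Whether the dichotomy holds on all lattices in these ranges remains open.
\end{remarks}

\end{document}
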